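\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{Sharp regularization for the Hele-Shaw semi-flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alazard and Koch constructed a semi-flow for the gravity-driven Hele-Shaw problem, acting on all connected fluid domains whose boundary lies in a horizontal strip of width $2C$. They proved that the free surface is an analytic graph after a time $\kappa C$, with $\kappa$ not explicit, and conjectured that smoothness holds with $\kappa=2$.

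We prove this conjecture in every dimension, including at the time $t=2C$ itself, and we show that the constant $2$ cannot be lowered. Our main result is quantitative. At time $2C$ the slope is bounded by a dimensional constant. For $t>2C$ the largest possible size of the derivatives of order $k$ is comparable to $(C/t)(t-2C)^{1-k}$.

We also prove that the surface is analytic jointly in space and time for $t>2C$, and that it follows the Poisson semigroup with relative error $O(C/t)$. Finally, we obtain the optimal form of the Alazard--Koch estimate on continuity in time.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the smoothing of the free surface $\Sigma(t)=\partial\cO(t)$ of a heavy incompressible fluid which obeys Darcy's law and fills a domain $\cO(t)\subset\R^N$, $N\ge2$. With gravity normalized to $1$, the pressure $p$ and the normal velocity $V_n$ satisfy
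\[
\Delta p=0\quad\text{in }\cO(t),\qquad p=0\quad\text{and}\quad V_n=-\partial_n(p+x_N)\quad\text{on }\Sigma(t),
\]
and $p+x_N$ is bounded. If $\cO(t)=\{x_N<h(t,x')\}$, this is the Hele-Shaw (or one-phase Muskat) equation
\begin{equation}\label{HS}
\partial_th+G(h)h=0.
\end{equation}
Here $G(h)h=\sqrt{1+|\nabla h|^2}\,\partial_nH$, where $H$ is the bounded harmonic function in $\cO(t)$ with trace $h$.

We consider initial surfaces of arbitrary regularity and topology. We will $i)$ find the exact time after which all of them are smooth, $ii)$ prove estimates of optimal order from that time on, and $iii)$ describe how the fluid spreads horizontally. Earlier work is discussed in Section~\ref{S:background}.

\subsection{The obstacle problem formulation}

Given $C>0$, let $\cU_C$ be the family of open connected sets $\cO\subset\R^N$ such that
\[
\{x_N<-C\}\subsetneq\cO\subset\{x_N<C\}.
\]
The excluded half-space $\{x_N<-C\}$ is at rest, so there is nothing to prove about it. In a freely falling frame the fluid domain increases, and the time integral of the pressure solves an obstacle problem. For a flat surface this integral is
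\[
v_0(t,y)=\tfrac12(t-y)_+^2-\tfrac12(-y)_+^2 .
\]
The following theorem is the only result of \cite{AK} on which our proofs rely.

\begin{theorem}[Alazard and Koch, {\cite[Theorem 5.4]{AK}}]\label{T:AK}
Let $\cO\in\cU_C$. For each $t>0$ there is a unique nonnegative $v(t)\in H^1_{\rm loc}(\R^N)$ such that
\[
\Delta v(t)=\chi_{\{v(t)>0\}\setminus\cO},\qquad v_0(t,x_N+C)\le v(t,x)\le v_0(t,x_N-C).
\]
The sets $\Omega_0=\cO$ and $\Omega_t=\{v(t)>0\}$ satisfy $\Omega_s\subset\Omega_t$ for $0\le s\le t$.
\end{theorem}

The Hele-Shaw semi-flow is defined by $\Phi(t,\cO)=\Omega_t-te_N$.

\subsection{The smoothing time}

The main theorem of Alazard and Koch \cite[Theorem 2.5]{AK} says that $\Phi$ is a monotone contraction semi-flow which extends the smooth solutions of \eqref{HS}. It also gives three regularity properties. First, for every ball $B\subset\R^d$ of radius $R>C$, where $d=N-1$,
\begin{equation}\label{AKtime}
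\Big|\big|(\Omega_t\setminus\Omega_s)\cap(B\times\R)\big|-(t-s)|B|\Big|\le c(N)(t-s)\,C^{\frac25}R^{d-\frac25}.
\end{equation}
Second, for $t\ge2C$ the domain is the subgraph of a lower semicontinuous function. Third, this function is analytic for $t\ge\kappa C$, where $\kappa$ comes from Caffarelli's regularity theorem. It is conjectured in \cite[Section 1.4]{AK} that the surface is smooth with $\kappa=2$.

We improve these three properties as follows.
\begin{enumerate}
\item \textbf{The exact smoothing time.} The surface is an analytic graph for all $t\ge2C$. At any earlier time it may have a corner, and it may fail to be a graph.
\item \textbf{Optimal estimates.} The slope is $O(C/t)$ on the whole interval $[2C,\infty)$, with no loss at the critical time. Higher derivatives may be large near $t=2C$, and we find the exact rate.
\item \textbf{Behavior in time.} For $t>2C$ the semi-flow is a solution of \eqref{HS} which is analytic in $(t,x')$, and for large times it follows the linearized equation. In \eqref{AKtime}, the factor $C^{2/5}R^{d-2/5}$ can be replaced by $CR^{d-1}\log(2+R/C)$, and the logarithm is needed.
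\end{enumerate}

\subsection{Study of the obstacle problem}

Above the initial strip, $v$ is nonincreasing in $x_N$. We first make this quantitative, by bounding $-\partial_Nv$ from below by a multiple of $v$ (Lemma~\ref{L:key}). The multiple depends only on an \emph{upper} bound for $v$. For $t\ge2C$, the difference between $v$ and the lowest flat solution is superharmonic below the top of the initial strip. This yields the required upper bound at the scale of the local height of the surface, however small that height is. A universal Lipschitz estimate follows. The decay in time is then obtained from the Harnack inequality for a harmonic function which satisfies a Neumann condition on the free surface.

\subsection{Background}\label{S:background}

\begin{enumerate}
\item The obstacle formulation of Hele-Shaw flows is due to Elliott and Janovsk\'y \cite{EJ}, following Baiocchi and Duvaut. For viscosity solutions of \eqref{HS}, see Dong, Gancedo and Nguyen \cite{DGN} and Schwab, Tu and Turanova \cite{STT}. Decay of periodic Lipschitz solutions was studied by Nguyen \cite{Ng}.

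\item Regularization under flatness or Lipschitz assumptions was proved by Kim \cite{Kim}, Choi, Jerison and Kim \cite{CJK}, and Chang-Lara and Guillen \cite{CLG}. For large $t/C$, a slope of order $C/t$ is what the flatness theorem of \cite{CLG} predicts. Flatness is not available when $t$ is close to $2C$. For recent work on flows with sources, see Zhang \cite{Zh} and Collins, Kim and Munoz \cite{CKM}.

\item The passage from monotonicity in one direction to smoothness goes back to Alt's work on the dam problem \cite{Alt}; see also \cite[Chapter 2]{Fr}. Gustafsson and Sakai \cite{GS94} proved that the free boundary generated by a compactly supported measure is analytic outside the convex hull of the support. These works are the closest to ours. The qualitative part of Theorem~\ref{T:local} adapts their approach, and it already gives spatial analyticity for $t>2C$. The endpoint and the estimates require the further arguments described above. In the plane, Gustafsson and Sakai also proved an inner ball condition \cite{GS03}. Formally transposed to our setting, it would bound $\sqrt{1+|\nabla h|^2}$ by $t/(t-2C)$, which degenerates at the critical time.

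\item The persistence of acute corners is known from King, Lacey and V\'azquez \cite{KLV}; see also \cite{CK} and \cite[Theorem 2.6]{AK}. Our addition is that the waiting time can be arbitrarily close to $2C$.

\item Escher and Simonett \cite{ES} proved space-time analyticity of classical solutions in finite depth by parabolic methods. Our proof is elliptic, in the spirit of Schaeffer's stability theorem \cite{Sch}. The conservation law of Section~\ref{S:cons} is a version of Richardson's conservation of harmonic moments \cite{Ri}.
\end{enumerate}

\subsection{Notations}

\begin{enumerate}
\item We write $x=(x',x_N)\in\R^d\times\R$. Balls of $\R^N$ are denoted by $B_r(x)$ and balls of $\R^d$ by $B'_r(a)$. The center is omitted when it is the origin.
\item $A\les B$ means $A\le cB$, where $c$ depends only on $N$ and on the order $k$ of the derivatives involved. $A\approx B$ means $A\les B\les A$.
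\item The Poisson kernel is $P_y(x')=c_Ny(y^2+|x'|^2)^{-N/2}$, $y>0$. It has integral $1$ and satisfies $|\partial_yP_y|\les P_y/y$. In particular $P_y\approx P_z$ for $y\le z\le3y$.
\item H\"older norms on unbounded sets are the global ones, and include the supremum norm.
\end{enumerate}

\section{Main results}

\subsection{Sharp regularity of the semi-flow}

For $\cO\in\cU_C$, let $m(x')\in[0,2C]$ be the one-dimensional measure of $\{x_N>-C:(x',x_N)\in\cO\}$.

\begin{theorem}\label{T:main}
Let $N\ge2$, $C>0$ and $\cO\in\cU_C$.
\begin{enumerate}
\item\label{i:an} (Smoothing time) For every $t\ge2C$ there is a real analytic function $h(t)\colon\R^d\to(-C,C]$ such that $\Phi(t,\cO)=\{x_N<h(t,x')\}$.

\item\label{i:est} (Universal estimates) For all $k\ge1$, $t\ge2C$ and $x'\in\R^d$,
\begin{equation}\label{pointwise}
|\nabla^kh(t,x')|\les\frac{h(t,x')+C}{(h(t,x')+t-C)^k}.
\end{equation}
In particular,
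\begin{equation}\label{uniform}
\|\nabla h(t)\|_{L^\infty}\les\frac Ct\quad(t\ge2C),\qquad
\|\nabla^kh(t)\|_{L^\infty}\les\frac{C}{t\,(t-2C)^{k-1}}\quad(t>2C).
\end{equation}

\item\label{i:time} (Analyticity in time) The function $h$ is real analytic on $(2C,\infty)\times\R^d$, and it satisfies \eqref{HS} there pointwise.

\item\label{i:poisson} (Large time behavior) For all $t\ge4C$ and $x'\in\R^d$,
\[
\big|h(t,x')+C-(P_t*m)(x')\big|\les\frac Ct\,(P_t*m)(x').
\]

\item\label{i:flux} (Continuity in time) For all $0\le s<t$ and every ball $B\subset\R^d$ of radius $R\ge C$,
\[
\Big|\big|(\Omega_t\setminus\Omega_s)\cap(B\times\R)\big|-(t-s)|B|\Big|\les(t-s)\,CR^{d-1}\log\Big(2+\frac RC\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
If $\cO$ is the subgraph of a lower semicontinuous function $h_0$ with $|h_0|\le C$, then $m=h_0+C$. Part~\eqref{i:poisson} then gives $\|h(t)-e^{-t|D|}h_0\|_{L^\infty}\les C^2/t$, without any smallness, regularity or decay of $h_0$.
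\end{remark}

\subsection{Regularity at earlier times}

\begin{theorem}\label{T:local}
Let $\cO\in\cU_C$, $t>0$ and $x\in\partial\Omega_t$. Near $x$, the set $\Omega_t$ is the subgraph of an analytic function in each of the following cases.
\begin{enumerate}
\item $x_N>C$. In this case the slope at $x$ is $\les t^2/(x_N-C)^2$.
\item $\cO$ is a subgraph and $x\notin\overline{\cO}$.
\end{enumerate}
\end{theorem}

The second case removes the Lipschitz assumption from \cite[Theorem 7.2]{AK}.

\subsection{Optimality}

\begin{theorem}\label{T:opt}
Let $N\ge2$ and $C>0$.
\begin{enumerate}
\item Let $0<T<2C$. There is a Lipschitz subgraph $\cO\in\cU_C$ such that $\partial\Phi(t,\cO)$ is not a $C^1$ hypersurface for any $t\le T$. There is also $\cO\in\cU_C$ such that $\Phi(t,\cO)$ is not a subgraph for any $t\le T$.
\item For all $k\ge1$ and $t>2C$,
\[
\sup_{\cO\in\cU_C}\|\nabla^kh(t)\|_{L^\infty}\approx\frac{C}{t\,(t-2C)^{k-1}}.
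\]
At $t=2C$ this supremum is $\approx1$ if $k=1$, and it is infinite if $k\ge2$.
\item There is $A=A(N)$ with the following property. If $s=0$, $t=2AC$ and $R\ge2A^2C$, then the two sides of Theorem~\ref{T:main}\,\eqref{i:flux} are comparable for some $\cO\in\cU_C$.
\end{enumerate}
\end{theorem}

\section{Basic properties of the obstacle problem}

\subsection{Normalization}

From now on we translate all sets and functions by $-Ce_N$, and we put
\[
W=2C,\qquad\tau=t-W.
\]
Writing $v$ for $v(t)$, we have
\begin{equation}\label{bounds}
v_0(t,x_N+W)\le v\le v_0(t,x_N),\qquad\{x_N<t-W\}\subset\Omega_t\subset\{x_N<t\},
\end{equation}
and the inclusions also hold for $t=0$. Since $0\le\Delta v\le1$, the function $v$ is $C^1$, and $\nabla v=0$ on $\{v=0\}$. Its first derivatives are harmonic in $\Omega_t\setminus\overline{\Omega_0}$. We set
\[
w=-\partial_Nv,\qquad V=v-v_0(t,x_N+W),\qquad E_t=\Omega_t\cap\{x_N>t-W\}.
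\]
The set $E_0$ is open and nonempty. From $\Delta v=\chi_{\Omega_t}-\chi_{\Omega_0}$, the bounds \eqref{bounds} and $|\partial_yv_0|\le t$, we get
\begin{equation}\label{V}
\Delta V=\chi_{E_t}-\chi_{E_0},\qquad0\le V\le\min\{v,Wt\}.
\end{equation}

\subsection{Two elementary lemmas}

\begin{lemma}\label{L:max}
Let $D$ be an open subset of a half-space. Let $z\in C(\overline D)$ be bounded above, with $z\le0$ on $\partial D$ and $\Delta z\ge0$ in $D\cap\{z>0\}$. Then $z\le0$.
\end{lemma}

\begin{proof}
Extended by zero, $z_+$ is a bounded subharmonic function on $\R^N$ which vanishes on a half-space. The mean value inequality on $B_R(x)$, with $R\to\infty$, gives $z_+(x)\le\frac12\sup z_+$ for every $x$. Hence $z_+=0$.
\end{proof}

\begin{lemma}\label{L:grad}
There is $L=L(N)\ge1$ such that $|\nabla v|\le L\sqrt v$ on $\R^N$. Thus $\sqrt v$ is Lipschitz with constant $L/2$.
\end{lemma}

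\begin{proof}
Suppose $v(x)>0$ and set $r=\sqrt{v(x)}$. Let $H\ge0$ be harmonic in $B_r(x)$ and equal to $v$ on the boundary. Since $|\Delta v|\le1$, we have $|v-H|\le r^2/(2N)$ and $|\nabla(v-H)(x)|\les r$. Since $H\ge0$, we also have $|\nabla H(x)|\le NH(x)/r\les r$.
\end{proof}

\subsection{Monotonicity}

The first part of the next lemma is known \cite[Theorem 5.4]{AK}. We include its short proof because the second part uses the same reflection.

\begin{lemma}\label{L:mono}
\begin{enumerate}
\item For all $t>0$ we have $w\ge0$ on $\{x_N\ge0\}$.
\item If $t\ge W$, then $w+x_N-\tau\ge0$ on $\{x_N\ge0\}$.
\item If $t\ge W$, then $v>0$ on the closed half-space $\{x_N\le\tau\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda\ge0$, let $D=\{x_N>\lambda\}$ and $x^\lambda=(x',2\lambda-x_N)$.

(1) The function $z(x)=v(x)-v(x^\lambda)$ vanishes on $\partial D$ and is at most $t^2/2$ in $D$. On $D\cap\{z>0\}$ we have $v>0$, hence $\Delta v=1$ and $\Delta z\ge0$. Lemma~\ref{L:max} gives $z\le0$, so $\partial_Nv\le0$ on $\{x_N=\lambda\}$.

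(2) For $x_N\ge\tau$ this follows from (1). Let $0\le\lambda<\tau$. By \eqref{V}, $V$ is subharmonic in $\{x_N>0\}$ and superharmonic in $\{x_N<\tau\}$. So $V(x)-V(x^\lambda)$ is bounded and subharmonic in $D$. As before, $\partial_NV\le0$ on $\{x_N=\lambda\}$. On this hyperplane, $-\partial_NV=w+x_N-\tau$.

(3) In $\{x_N<\tau\}$, which contains $E_0$, we have $V\ge0$ and $-\Delta V=\chi_{E_0}\not\equiv0$. Hence $V>0$ there. If $V$ vanished at a point of $\{x_N=\tau\}$, Hopf's lemma would give $\nabla V\ne0$ at that point. This is impossible, since $V$ is $C^1$ and nonnegative on $\R^N$. Finally, $v\ge V$.
\end{proof}

\subsection{Regularity of Lipschitz free boundaries}

We will use the following classical result.

\begin{proposition}[from \cite{AC,Ca,DS,KN}]\label{P:reg}
Let $u\ge0$ solve $\Delta u=\chi_{\{u>0\}}$ in $B_1$, with $0\in\partial\{u>0\}$. Assume that $|\nabla u|\le-K\partial_Nu$ in $B_1$ for some $K\ge1$. Then there are $\delta=\delta(N,K)\in(0,\frac12)$ and a real analytic function $\varphi\colon B'_\delta\to(-\frac12,\frac12)$ such that $\{u>0\}$ coincides with $\{x_N<\varphi(x')\}$ in $B'_\delta\times(-\frac12,\frac12)$. Moreover $|\nabla\varphi|\le K$ and, for every $k$,
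\[
\|\varphi\|_{C^k(B'_\delta)}+\|u\|_{C^k(B_\delta\cap\{u>0\})}\le c(N,K,k).
\]
\end{proposition}

Indeed, $u$ is monotone in a cone of directions, so the free boundary is a $K$-Lipschitz graph. The boundary Harnack inequality, applied to the bounded quotients $\partial_ju/\partial_Nu$, gives a $C^{1,\alpha}$ bound \cite{AC,Ca}. Its higher order version \cite[Theorem 1.1]{DS} gives the $C^k$ bounds for $\varphi$. Those for $u$ follow from quadratic growth and Schauder estimates. Analyticity is proved in \cite{KN}.

\section{Cones of monotonicity}

In this section $t>0$ is arbitrary. We verify the assumption of Proposition~\ref{P:reg} and prove Theorem~\ref{T:local}.

\subsection{A lower bound for the vertical derivative}

\begin{lemma}\label{L:key}
Let $a\in\R^d$ and $R>0$. If $v(x',0)\le R^2/(4d)$ for $|x'-a|\le R$, then
\[
w(a,x_N)\ge\frac{d}{R^2}\,x_N\,v(a,x_N)\qquad\text{for all }x_N\ge0.
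\]
\end{lemma}

\begin{proof}
The open set $D=\{|x'-a|<R,\ x_N>0,\ v>0\}$ is bounded. By Lemma~\ref{L:mono}\,(1), we have $w\ge0$ and $v\le R^2/(4d)$ on $\overline D$. Introduce
\[
Z=w+\frac{d}{R^2}\,x_N\Big(\frac{|x'-a|^2}{4d}-v\Big).
\]
At a point of $\partial D$ we have $x_N=0$, or $v=0$, or $|x'-a|=R$. In each case $Z\ge w\ge0$. In $D$ we have $\Delta w=0$ and $\Delta(x_Nv)=x_N-2w$, so
\[
\Delta Z=\frac{d}{R^2}\Big(2w-\frac{x_N}2\Big).
\]
Wherever $Z<0$ we have $w<dR^{-2}x_Nv\le x_N/4$, and hence $\Delta Z<0$. So $Z$ has no negative minimum in $D$, and $Z\ge0$ on $\overline D$. Taking $x'=a$ gives the claim at the points where $x_Nv>0$. At the other points it reduces to $w\ge0$.
\end{proof}

\subsection{From one direction to a cone}

The next lemma is a version, with explicit constants, of a classical argument of Caffarelli (see \cite{Ca} and \cite[Chapter 2]{Fr}).

\begin{lemma}\label{L:cone}
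Let $\overline{B_r(x)}\cap\overline{\Omega_0}=\emptyset$ and $\mu>0$. Assume that $w\ge0$ on $\partial B_r(x)$, and that $w\ge\mu v$ on $\partial B_r(x)\cap\{v\ge r^2/(4N)\}$. Then
\[
|\nabla v(x)|\le\frac{4L\sqrt N}{\mu r}\,w(x).
\]
\end{lemma}

\begin{proof}
We may assume $v(x)>0$. Set $\sigma=r^2/(4N)$ and $A=L/\sqrt\sigma$. For a unit vector $e$, the function
\[
Z(y)=\frac{2A}{\mu}w(y)-\partial_ev(y)-A\Big(v(y)-\frac{|y-x|^2}{2N}\Big)
\]
is harmonic in $B_r(x)\cap\{v>0\}$ and nonnegative on $\{v=0\}$. Lemma~\ref{L:grad} gives $|\nabla v|\le A\sqrt{\sigma v}\le A\max\{v,\sigma\}$. Therefore, on $\partial B_r(x)$,
\[
Z\ge2A\Big(\frac w\mu-\max\{v,\sigma\}+\sigma\Big)\ge0 .
\]
By the maximum principle $Z(x)\ge0$, so $\partial_ev(x)\le(2A/\mu)w(x)$.
\end{proof}

\begin{proposition}\label{P:cone}
Let $x_0=(a,\rho)$ with $\rho>0$, and let $R\ge2\rho$. Assume that
\begin{equation}\label{small}
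v(x',0)\le\frac{R^2}{4d}\qquad\text{for }|x'-a|\le2R.
\end{equation}
Then $|\nabla v|\les(R/\rho)^2\,w$ in $B_{\rho/2}(x_0)$.
\end{proposition}

\begin{proof}
Lemma~\ref{L:key} applies at each point of $B'_R(a)$. It gives $w\ge\mu v$ in $B_{3\rho/4}(x_0)$, with $\mu=d\rho/(4R^2)$. Now apply Lemma~\ref{L:cone} with $r=\rho/4$ at each point of $B_{\rho/2}(x_0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:local}}

(1) Let $x_0=(a,\rho)\in\partial\Omega_t$ with $\rho>0$. By \eqref{bounds}, $\rho\le t$ and $v(\cdot,0)\le t^2/2$. So Proposition~\ref{P:cone} applies with $R=2\sqrt d\,t$. After rescaling, Proposition~\ref{P:reg} gives the result, with $K\les t^2/\rho^2$.

(2) Let $\Omega_0$ be a subgraph. For $s>0$, the function $z(x)=v(x+se_N)-v(x)$ is bounded above and vanishes for $x_N\ge t$. On $\{z>0\}$ we have
\[
\Delta v(x+se_N)=1-\chi_{\Omega_0}(x+se_N)\ge1-\chi_{\Omega_0}(x)\ge\Delta v(x).
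\]
By Lemma~\ref{L:max}, $z\le0$. Hence $w\ge0$ on $\R^N$.

Suppose that $w(x)=0$ at some $x\in\Omega_t\setminus\overline{\Omega_0}$. Then $w$ vanishes on the component of $x$ in this set. The upward vertical ray from $x$ does not meet $\overline{\Omega_0}$, so $v$ is constant along it as long as it is positive. Thus $v=v(x)>0$ on the whole ray, which contradicts \eqref{bounds}. Hence $w>0$ in $\Omega_t\setminus\overline{\Omega_0}$.

Now let $x_0\in\partial\Omega_t\setminus\overline{\Omega_0}$, and choose $r$ so that $\overline{B_{2r}(x_0)}\cap\overline{\Omega_0}=\emptyset$. The quotient $w/v$ has a positive lower bound on the compact set $\overline{B_{2r}(x_0)}\cap\{v\ge r^2/(4N)\}$. Lemma~\ref{L:cone} gives $|\nabla v|\le Kw$ in $B_r(x_0)$ for some $K$, and Proposition~\ref{P:reg} applies. \qed

\section{Regularity from the critical time on}\label{S:critical}

We now prove parts \eqref{i:an} and \eqref{i:est} of Theorem~\ref{T:main}, in four steps. Let $t\ge W$, so that $\tau\ge0$.

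\step{First step: the height function.}
By parts (1) and (3) of Lemma~\ref{L:mono}, there is a function $f=f(t)$ such that
\[
\Omega_t=\{x_N<f(x')\},\qquad\tau<f\le t.
\]
Set $g=f-\tau\in(0,W]$. In the notation of Theorem~\ref{T:main},
\[
g=h+C,\qquad f=h+t-C.
\]
Fix $a\in\R^d$, and put $\rho=f(a)>0$ and $x_0=(a,\rho)\in\partial\Omega_t$.

\step{Second step: an upper bound at the scale $\rho$.}
We claim that \eqref{small} holds with $R=M\rho$, where $M\ge2$ depends only on $N$.

Since $\tau\ge0$, the bounded function $V$ is superharmonic in $\{x_N<0\}$. By Lemma~\ref{L:max}, it dominates the Poisson integral of its trace. Using $v(x_0)=0$ and Lemma~\ref{L:grad}, we obtain
\[
\int_{\R^d}P_\rho(x'-a)V(x',0)\,dx'\le V(a,-\rho)\le v(a,-\rho)\le L^2\rho^2 .
\]
Now $v(x',0)=V(x',0)+\tau^2/2$ and $\tau<\rho$, so
\begin{equation}\label{average}
\int_{\R^d}P_\rho(x'-a)\,v(x',0)\,dx'\les\rho^2 .
\end{equation}

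Let $R\ge\rho$, and suppose that $v(b,0)>R^2/(4d)$ for some $b$ with $|b-a|\le2R$. By Lemma~\ref{L:grad}, $v(\cdot,0)\ge R^2/(16d)$ on the ball with center $b$ and radius $R/(2L\sqrt d)$. On that ball $P_\rho(x'-a)\gtrsim\rho R^{-N}$. The left side of \eqref{average} is therefore $\gtrsim\rho R^{-N}R^{2}R^d=\rho R$. This forces $R\les\rho$, and the claim follows.

\step{Third step: analyticity and scale invariant bounds.}
Proposition~\ref{P:cone} now gives $|\nabla v|\le Kw$ in $B_{\rho/2}(x_0)$, with $K=K(N)$. Apply Proposition~\ref{P:reg} to $u(y)=4\rho^{-2}v(x_0+\rho y/2)$. It shows that $f$ is analytic near $a$, which proves part~\eqref{i:an}. It also gives $\delta=\delta(N)\in(0,\frac12)$ such that, for all $k\ge1$,
\begin{equation}\label{scale}
|\nabla^kf|\les\rho^{1-k}\quad\text{in }B'_{\delta\rho}(a),\qquad
|\nabla^kv|\les\rho^{2-k}\quad\text{in }B_{\delta\rho}(x_0)\cap\Omega_t .
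\end{equation}

\step{Fourth step: a Neumann problem.}
It remains to gain the factor $g(a)/\rho$ in the bounds for $f$. On $\partial\Omega_t$ we have $\nabla v=0$ and, from the inside, $\Delta v=1$. Hence
\begin{equation}\label{hessian}
\nabla^2v=n\otimes n\quad\text{on }\partial\Omega_t,
\end{equation}
where $n$ is the outer unit normal. In particular $\partial_nw=-n_N$. Consider
\[
\phi=w+x_N-\tau .
\]
In $\Omega_t\cap\{x_N>0\}$ this function is harmonic, and it is nonnegative by Lemma~\ref{L:mono}\,(2). On the free surface,
\begin{equation}\label{neumann}
\partial_n\phi=0,\qquad\phi(x',f(x'))=g(x').
\end{equation}

Flatten the boundary by $x\mapsto(x',x_N-f(x'))$ and reflect $\phi$ evenly. We obtain a nonnegative weak solution of an elliptic equation in divergence form, whose ellipticity constants depend only on $N$. By the Harnack inequality \cite[Theorem 8.20]{GT}, there is $\delta'=\delta'(N)\in(0,\delta)$ such that
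\[
0\le\phi\les\phi(x_0)=g(a)\quad\text{in }B_{\delta'\rho}(x_0)\cap\Omega_t .
\]
By \eqref{scale}, the boundary is uniformly smooth at the scale $\rho$. Local Schauder estimates for the Neumann problem then give $|\nabla^j\phi(x_0)|\les g(a)\rho^{-j}$ for $j\le k$. Differentiating the second identity in \eqref{neumann} $k$ times and using \eqref{scale}, we find
\[
|\nabla^kg(a)|\les g(a)\rho^{-k}.
\]
This is \eqref{pointwise}. The bounds \eqref{uniform} follow, because $\rho>\tau$ and
\[
\frac{g(a)}{\rho}=\frac{g(a)}{g(a)+\tau}\le\frac{W}{W+\tau}=\frac Wt .
\]
This proves part~\eqref{i:est}. \qed

\section{Analyticity in time}

In this section we prove part~\eqref{i:time} of Theorem~\ref{T:main}. Fix $t>W$, and write $\Omega=\Omega_t$ and $\Gamma=\partial\Omega$. We will construct $v(t+s)$ for small $s$ by the implicit function theorem. To avoid a loss of derivatives, we use a change of unknown which interpolates between the partial Legendre transform of \cite{KN} near $\Gamma$ and the identity further down. Constants in this section may depend on $t$ and $W$.

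\subsection{A change of unknown}

Recall that $0<\tau<f\le t$. By \eqref{scale} and \eqref{hessian}, all derivatives of $f$ are bounded, and there are $\eps,\gamma>0$ with the following properties. The layer
\[
S=\{f(x')-3\eps<x_N<f(x')\}
\]
lies in $\{x_N>0\}$, each derivative of $v$ is bounded in $S$, and $\partial_N^2v\ge\gamma$ in $S$. Let $\theta\in[0,1]$ be a smooth function of $f(x')-x_N$, equal to $1$ for $x_N\ge f-\eps$ and to $0$ for $x_N\le f-2\eps$. Then $b=1-\theta+\theta\,\partial_N^2v$ has a positive lower bound.

Fix $\alpha\in(0,1)$. For $\psi$ small in $X=C^{2,\alpha}(\overline S)$, set
\[
\mu=\frac{2\partial_N\psi}{b+\sqrt{b^2-2\,\partial_N\theta\,\partial_N\psi}},\qquad\text{so that}\qquad
\partial_N\psi=b\mu-\tfrac12\mu^2\partial_N\theta .
\]
Then define
\begin{align*}
\sigma&=-\theta\mu,\qquad\Lambda(x)=x+\sigma(x)e_N,\\
U&=v+\psi+\sigma\,\partial_Nv-\tfrac12\theta(1-\theta)\mu^2,\\
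Q&=\nabla v+\nabla\psi+\sigma\nabla\partial_Nv+\tfrac12\mu^2\nabla\theta .
\end{align*}
We have the two identities
\begin{equation}\label{contact}
Q_N=\partial_Nv+(1-\theta)\mu,\qquad\nabla U=Q+Q_N\nabla\sigma .
\end{equation}
The first is the equation for $\mu$. For the second, one checks that $\nabla U-Q$ and $Q_N\nabla\sigma$ are both equal to
\[
\partial_Nv\,\nabla\sigma-\theta(1-\theta)\mu\nabla\mu-(1-\theta)\mu^2\nabla\theta .
\]

For small $\psi$, the map $\Lambda$ is a $C^1$ diffeomorphism onto its image. Put $u=U\circ\Lambda^{-1}$. By the chain rule, the second identity in \eqref{contact} says that $(\nabla u)\circ\Lambda=Q$. Differentiating once more and using $\Delta\partial_Nv=0$ in $S$, we get
\begin{equation}\label{laplace}
(\Delta u)\circ\Lambda=\dv Q-\frac{\nabla\sigma\cdot\partial_NQ}{1+\partial_N\sigma}=\Delta v+\Delta\psi+\mathcal R(\psi),
\end{equation}
where
\[
\mathcal R(\psi)=\tfrac12\dv(\mu^2\nabla\theta)+\nabla\sigma\cdot\Big(\nabla\partial_Nv-\frac{\partial_NQ}{1+\partial_N\sigma}\Big).
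\]
Let $Y$ be the space of functions in $C^{0,\alpha}(\overline\Omega)$ which vanish for $x_N\le f-2\eps$. H\"older spaces are Banach algebras, so $\mathcal R$ is an analytic map from a neighborhood of $0$ in $X$ to $Y$. Each of its terms contains two factors which vanish at $\psi=0$. Hence $\mathcal R(0)=0$ and $D\mathcal R(0)=0$.

\subsection{Proof of part \eqref{i:time}}\leavevmode

\step{First step: the implicit function theorem.}
For $F\in Y$, let $\mathcal GF$ be the bounded solution of $-\Delta\psi=F$ in $\Omega$ with $\psi=0$ on $\Gamma$. It exists because $\frac12\|F\|_{L^\infty}(t^2-(x_N)_+^2)$ is a bounded nonnegative supersolution, and it is unique by Lemma~\ref{L:max}. By Schauder estimates, $\mathcal G$ is bounded from $Y$ to $C^{2,\alpha}(\overline\Omega)$. Let $p=H-x_N$, where $H$ is the bounded harmonic function in $\Omega$ with trace $f$. Then $p=0$ on $\Gamma$, and its restriction to $S$ belongs to $X$.

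By the analytic implicit function theorem, the equation
\[
\psi=sp+\mathcal G\mathcal R(\psi)
\]
has a solution $\psi_s=sp+O(s^2)$ in $X$, analytic in $s$ near $0$. The right side extends $\psi_s$ to $\Omega$. Below $S$ we set $\Lambda=\mathrm{id}$ and $U=v+\psi_s$, in agreement with the formulas above. Then $\Lambda$ maps $\Omega$ onto $\{x_N<f_s(x')\}$, where
\begin{equation}\label{fs}
f_s=f+\sigma|_\Gamma=f-\frac{\partial_N\psi_s}{\partial_N^2v}\Big|_\Gamma .
\end{equation}

\step{Second step: $u=v(t+s)$.}
By \eqref{laplace}, $\Delta u=1-\chi_{\Omega_0}$ in $\{x_N<f_s\}$. On $\Gamma$ we have $\theta=1$ and $\psi_s=v=\partial_Nv=0$, so $U=Q_N=0$. Hence $u=\partial_Nu=0$ on the graph of $f_s$, and so $\nabla u=0$ there. We extend $u$ by zero to a $C^1$ function on $\R^N$.

Next we check that $U>0$ in $\Omega$ for small $s$. If $f-\eps\le x_N<f$, then \eqref{contact} gives $\partial_NU=(1+\partial_N\sigma)\partial_Nv<0$, so $U>0$. If $0\le x_N\le f-\eps$, then $v\ge\gamma\eps^2/2$ by monotonicity. If $x_N\le0$, then $v\ge\tau^2/2+\tau|x_N|$ by \eqref{bounds}. In the last two cases $U>0$ follows from $|U-v|\le c|s|(1+|x_N|)$.

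Thus $u\ge0$ solves $\Delta u=\chi_{\{u>0\}\setminus\Omega_0}$ in $\R^N$. Moreover $u+(t+s)x_N$ is bounded in $\{x_N<0\}$. The two functions $\pm(u-v(t+s))$ are therefore bounded. They vanish for large $x_N$, and they are subharmonic where they are positive. Lemma~\ref{L:max} gives $u=v(t+s)$, that is, $f(t+s)=f_s$.

Consequently $t\mapsto f(t)$ is analytic on $(W,\infty)$ with values in $C^{1,\alpha}(\R^d)$. By \eqref{fs} and \eqref{hessian},
\[
\partial_tf=-(1+|\nabla f|^2)\,\partial_Np=-\sqrt{1+|\nabla f|^2}\,\partial_np=1-G(f)f .
\]
Since $f=h+t-C$ and $G(f)f=G(h)h$, this is \eqref{HS}.

\step{Third step: joint analyticity.}
We use a classical argument of Bernstein on separately analytic functions (see \cite{Si}). Fix $t_0>W$, $a\in\R^d$ and the cube $\mathcal Q=a+[-1,1]^d$. The map $t\mapsto f(t)$ extends to a bounded holomorphic map from a disc $D$ centered at $t_0$ to $C(\mathcal Q;\mathbb C)$. Let $I\subset D\cap(W,\infty)$ be a compact interval of positive length. For $j\ge1$, set
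\[
I_j=\Big\{t\in I:\ \sup_{\mathcal Q}|\partial^\beta f(t)|\le j^{|\beta|+1}\beta!\ \text{ for all multi-indices }\beta\Big\}.
\]
These sets cover $I$, by part~\eqref{i:an}. They are closed, since $\partial^\beta f$ is continuous in $t$ by \eqref{uniform} and interpolation. By Baire's theorem, one of them contains a compact interval $J$ of positive length.

Consider the Fourier coefficients $c_\nu(t)$, $\nu\in\mathbb Z^d$, of the periodic function
\[
\vartheta\mapsto f\big(t,a+(\cos\vartheta_1,\dots,\cos\vartheta_d)\big).
\]
They are holomorphic and uniformly bounded in $D$. On $J$ they are $O(e^{-\eta|\nu|})$ for some $\eta>0$. By the two-constants theorem in $D\setminus J$, they are $O(e^{-\eta'|\nu|})$ on the concentric disc of half the radius, for some $\eta'>0$. The Fourier series therefore defines a holomorphic function of $(t,\vartheta)$ near $\{t_0\}\times\R^d$. Since the cosine has an analytic local inverse at $\pi/2$, the function $f$ is analytic near $(t_0,a)$. \qed

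\section{A conservation law and its applications}\label{S:cons}

\subsection{The conservation law}

\begin{lemma}\label{L:cons}
Let $0\le s\le t$, $a\in\R^d$ and $\lambda>\sup_{\Omega_t}x_N$. Then
\begin{align}
\int_{E_t}P_{\lambda-x_N}(x'-a)\,dx&=\int_{E_0}P_{\lambda-x_N}(x'-a)\,dx,\label{cons1}\\
\int_{\Omega_t\setminus\Omega_s}P_{\lambda-x_N}(x'-a)\,dx&=t-s.\label{cons2}
\end{align}
In particular $|E_t|=|E_0|$.
\end{lemma}

\begin{proof}
The function $\varphi(x)=P_{\lambda-x_N}(x'-a)$ is harmonic in $\{x_N<\lambda\}$, which contains the support of $V$. It has integral $1$ on each horizontal hyperplane of this half-space, so it is integrable on $E_t$ and $E_0$. Let $\zeta_R(x)=\zeta(x/R)$, where $\zeta\in C_0^\infty(\R^N)$ equals $1$ near the origin. By \eqref{V},
\[
\int(\chi_{E_t}-\chi_{E_0})\,\zeta_R\varphi\,dx=\int V\,(2\nabla\zeta_R\cdot\nabla\varphi+\varphi\Delta\zeta_R)\,dx .
\]
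The right side is $O(1/R)$, because $V$ is bounded, $\varphi=O(|x|^{1-N})$ and $\nabla\varphi=O(|x|^{-N})$. Letting $R\to\infty$ gives \eqref{cons1}. Then \eqref{cons2} follows from the almost everywhere identity
\begin{equation}\label{layers}
\chi_{\Omega_t\setminus\Omega_s}=\chi_{E_t}-\chi_{E_s}+\chi_{\{s-W<x_N<t-W\}} .
\end{equation}
Integrating \eqref{cons1} with respect to $a$ gives $|E_t|=|E_0|$.
\end{proof}

\subsection{Large time behavior}

We prove part~\eqref{i:poisson} of Theorem~\ref{T:main}. Let $t\ge2W$, fix $a\in\R^d$, and set $M=(P_t*m)(a)$. Here $f\ge t/2$, so \eqref{pointwise} gives $|\nabla^kg|\les g/t^k$. The case $k=1$ shows that $g(a+\xi)\approx g(a)$ for $|\xi|\le t$. Hence
\begin{equation}\label{local}
|\nabla^kg(a+\xi)|\les g(a)\,t^{-k}\quad\text{for }|\xi|\le t,\qquad g(a)\les(P_t*g)(a).
\end{equation}

First use \eqref{cons1} with $\lambda=2t$. Then $\lambda-x_N\in[t,3t]$ on $E_t\cup E_0$, so $P_t*g\approx P_t*m$. Thus
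\begin{equation}\label{rough}
g(a)+(P_t*g)(a)\les M .
\end{equation}

Next use \eqref{cons1} with $\lambda=t+W$. On $E_0$ we have $\lambda-x_N\in[t,t+2W]$, so the right side equals $M+O(MW/t)$. The left side equals
\[
\int_{\R^d}\int_0^{g(a+\xi)}P_{2W-y}(\xi)\,dy\,d\xi=g(a)+\int_{\R^d}I(\xi)\,d\xi,\qquad
I(\xi)=\int_{g(a)}^{g(a+\xi)}P_{2W-y}(\xi)\,dy .
\]
It remains to show that $|\int I\,d\xi|\les MW/t$.

For $|\xi|\ge t$ we have $P_W(\xi)\les(W/t)P_t(\xi)$. So \eqref{rough} gives
\[
\int_{|\xi|\ge t}|I|\,d\xi\les\frac Wt\int P_t(\xi)\big(g(a+\xi)+g(a)\big)\,d\xi\les\frac Wt\,M .
\]
For $|\xi|\le t$ we use Taylor's formula in $y$, and then in $\xi$. With \eqref{local} and $g\le W$, this gives
\begin{align*}
I(\xi)&=P_{2W-g(a)}(\xi)\big(g(a+\xi)-g(a)\big)+O\big(W^{-1}P_W(\xi)\,|g(a+\xi)-g(a)|^2\big)\\
&=P_{2W-g(a)}(\xi)\,\xi\cdot\nabla g(a)+O\big(g(a)\,t^{-2}|\xi|^2P_W(\xi)\big).
\end{align*}
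The first term is odd in $\xi$, and $\int_{|\xi|\le t}|\xi|^2P_W\,d\xi\les Wt$. The contribution of this region is therefore $O(g(a)W/t)$, and we conclude by \eqref{rough}. \qed

\subsection{Continuity in time}

We prove part~\eqref{i:flux} of Theorem~\ref{T:main}. We may assume that $B=B'_R$ and, by subdividing $[s,t]$, that $t-s\le W$. Take $\lambda=t+W$, so that $\lambda-x_N\in[W,3W]$ on $\Omega_t\setminus\Omega_s$. Introduce the weight
\[
\omega(x')=\frac{W}{W+\big||x'|-R\big|}\Big(1+\frac{|x'|}R\Big)^{-d}.
\]
We claim that, for $y\in[W,3W]$,
\begin{equation}\label{weight}
|P_y*\chi_B-\chi_B|\les\omega\les P_y*\omega .
\end{equation}
If $|x'|\le2R$, the left side is at most the integral of $P_y$ over $\{|\xi|\ge||x'|-R|\}$, which is $\les\omega(x')$. If $|x'|\ge2R$, it is $\les WR^d|x'|^{-N}\les\omega(x')$, since $W\le2R$. The second inequality holds because $\omega(x')\approx\omega(a)$ when $|x'-a|\le W$.

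Integrate \eqref{cons2} with respect to $a$, first against $\chi_B$ and then against $\omega$. With \eqref{weight}, we obtain
\begin{align*}
\Big|\big|(\Omega_t\setminus\Omega_s)\cap(B\times\R)\big|-(t-s)|B|\Big|
&=\Big|\int_{\Omega_t\setminus\Omega_s}(\chi_B-P_{\lambda-x_N}*\chi_B)(x')\,dx\Big|\\
&\les\int_{\Omega_t\setminus\Omega_s}(P_{\lambda-x_N}*\omega)(x')\,dx=(t-s)\int_{\R^d}\omega\,dx' .
\end{align*}
Finally, $\int\omega\,dx'\les WR^{d-1}\log(2+R/W)$. This completes the proof of Theorem~\ref{T:main}. \qed

\section{Waiting time and lower bounds}

This section contains the proof of Theorem~\ref{T:opt}.

\subsection{The waiting time}

Let $0<T<W$, and let $\nu$ be a unit vector with $\nu_N\le-\frac12$. Write $\xi=x\cdot\nu$ and $\eta=|x-\xi\nu|$, and consider the cones $\cC_\eps=\{\eta<\eps\xi\}$. For $0<\eps\le\frac13$ we have $x_N<-\xi/6<0$ in $\cC_\eps$. So
\[
\Omega_0=\{x_N<-W\}\cup\cC_\eps
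\]
is an admissible initial domain, and $|E_0|\to0$ as $\eps\to0$.

\begin{lemma}
Let $r=(W-T)/2$. If $\eps$ is small enough, then $\Omega_t\cap B_r\subset\cC_1$ for all $t\le T$.
\end{lemma}

\begin{proof}
It suffices to consider $t=T$. Define $\bar v=(\xi^2-\eta^2)^2/(16\xi^2)$ in $\cC_1$ and $\bar v=0$ elsewhere. This function is $C^{1,1}$. In $\cC_1$, with $q=\eta/\xi$,
\[
16\,\Delta\bar v=2-4d+4(d+2)q^2+6q^4 .
\]
The right side is at most $16$ for $q\le1$, and it is negative for $q\le\frac13$. Hence $\Delta\bar v\le1-\chi_{\Omega_0}$ in $B_r$, and $v-\bar v$ is subharmonic in $B_r\cap\{v>\bar v\}$. By the maximum principle, it is enough to prove that $v\le\bar v$ on $\partial B_r$.

By \eqref{V} and Lemma~\ref{L:max}, $V$ is at most the Green potential of $\chi_{E_0}$ in $\{x_N<T\}$. For $y\in E_0$, the Green function is $\les W|x-y|^{1-N}$. Hence $V\les W|E_0|^{1/N}$. Since $v=V$ in $B_{2r}$, we see that $v\to0$ uniformly in $B_{2r}$ as $\eps\to0$. On $\partial B_r\cap\cC_{1/2}$ we have $\bar v\gtrsim r^2$, so $v\le\bar v$ there for small $\eps$.

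If $x\in\partial B_r\setminus\cC_{1/2}$, the ball $B_{r/10}(x)$ does not meet $\Omega_0$. Suppose that $v(x)>0$. The maximum principle for $v(y)-|y-x|^2/(2N)$ in $B_{r/10}(x)\cap\{v>0\}$ gives $\sup_{B_{r/10}(x)}v\ge r^2/(200N)$. This is false for small $\eps$, so $v(x)=0$.
\end{proof}

Thus, for all $t\le T$,
\[
\cC_\eps\cap B_r\subset\Omega_t\cap B_r\subset\cC_1 .
\]
The origin belongs to $\partial\Omega_t$, and $\partial\Omega_t$ is not a $C^1$ hypersurface there. If $\nu=-e_N$, then $\Omega_0$ is the subgraph of the Lipschitz function $\max\{-W,-|x'|/\eps\}$. If $\nu_N=-\frac12$, then $-e_N\notin\overline{\cC_1}$. In that case, for small $\delta>0$, the point $\delta\nu$ belongs to $\Omega_t$ and the point $\delta\nu-\frac r2e_N$ does not. So $\Omega_t$ is not a subgraph. This proves part (1).

\subsection{Lower bounds for the derivatives}

The upper bounds in part (2) are \eqref{uniform}. For the lower bounds, let $t\ge W$, choose $r>0$ with $r\ge\tau$, and set $\ell=\min\{r,W\}$. Take a slab joined to the half-space by a thin tube:
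\[
\Omega_0=\{x_N<-W\}\cup\big(B'_r\times(-\ell,0)\big)\cup\big(B'_\eps\times(-\infty,0)\big).
\]
If $\eps$ is small, Lemma~\ref{L:cons} gives $\|g\|_{L^1}=|E_0|\les\ell r^d$.

We claim that $\|g\|_{L^\infty}\gtrsim\ell$. We may assume that $g\le\ell$. Then $f\le2r$, and \eqref{cons1} applies with $\lambda=3r$ and $a=0$. Its left side is at most $\|g\|_{L^\infty}$, while the slab contributes $\gtrsim\ell$ to its right side. This proves the claim.

Taylor's formula and the equivalence of norms on polynomials of degree less than $k$ give, for all $R>0$,
\[
\|g\|_{L^\infty}\les R^{-d}\|g\|_{L^1}+R^k\|\nabla^kg\|_{L^\infty}.
\]
Taking for $R$ a large multiple of $r$, we obtain $\|\nabla^kg\|_{L^\infty}\gtrsim\ell r^{-k}$. If $t>W$, choose $r=\tau$ and note that $\ell/\tau\ge W/t$. If $t=W$, the lower bound is $r^{1-k}$ for every $r\in(0,W]$, and we let $r\to0$. This proves part (2).

\subsection{The logarithm is necessary}

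Let $A\ge4$, $t=AW$, $R\ge A^2W$ and $B=B'_R$. Take
\[
\Omega_0=\{x_N<-W\}\cup\big(B\times(-\infty,0)\big).
\]
By \eqref{layers} and $|E_t|=|E_0|<\infty$,
\[
t|B|-\big|(\Omega_t\setminus\Omega_0)\cap(B\times\R)\big|=\big|E_t\setminus(B\times\R)\big| .
\]
Set $J(y)=\int_B\int_{\R^d\setminus B}P_y(x'-a)\,da\,dx'$. The inner integral is comparable to $y/(y+R-|x'|)$. Hence $J(y)\approx yR^{d-1}\log(R/y)$ for $0<y\le R/2$.

Integrate \eqref{cons1}, with $\lambda=t+W$, over $a\in\R^d\setminus B$. Since $\lambda-x_N\in[W,2W]$ on $E_t$, we obtain
\[
\int_{t+W}^{t+2W}J(y)\,dy\le\big|E_t\setminus(B\times\R)\big|+\int_W^{2W}J(y)\,dy .
\]
We have $R/t\ge\sqrt{R/W}\ge4$, so the left side is $\gtrsim tWR^{d-1}\log(R/W)$. The last integral is $\les W^2R^{d-1}\log(R/W)$. If $A=t/W$ is large enough, depending only on $N$, we conclude that
\[
\big|E_t\setminus(B\times\R)\big|\gtrsim t\,WR^{d-1}\log(R/W).
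\]
This proves part (3) and completes the proof of Theorem~\ref{T:opt}. \qed

\begin{thebibliography}{99}

\bibitem{AK} T.~Alazard and H.~Koch. The Hele-Shaw semi-flow. arXiv:2312.13678.

\bibitem{Alt} H.~W. Alt. The fluid flow through porous media. Regularity of the free surface. \emph{Manuscripta Math.}, 21:255--272, 1977.

\bibitem{AC} I.~Athanasopoulos and L.~A. Caffarelli. A theorem of real analysis and its application to free boundary problems. \emph{Comm. Pure Appl. Math.}, 38:499--502, 1985.

\bibitem{Ca} L.~A. Caffarelli. The obstacle problem revisited. \emph{J. Fourier Anal. Appl.}, 4:383--402, 1998.

\bibitem{CLG} H.~A. Chang-Lara and N.~Guillen. From the free boundary condition for Hele-Shaw to a fractional parabolic equation. arXiv:1605.07591.

\bibitem{CJK} S.~Choi, D.~Jerison, and I.~Kim. Regularity for the one-phase Hele-Shaw problem from a Lipschitz initial surface. \emph{Amer. J. Math.}, 129:527--582, 2007.

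\bibitem{CK} S.~Choi and I.~Kim. Waiting time phenomena of the Hele-Shaw and the Stefan problem. \emph{Indiana Univ. Math. J.}, 55:525--551, 2006.

\bibitem{CKM} C.~Collins, I.~Kim, and S.~Munoz. Space-time geometry of Hele-Shaw flow. arXiv:2608.16509.

\bibitem{DS} D.~De~Silva and O.~Savin. A note on higher regularity boundary Harnack inequality. \emph{Discrete Contin. Dyn. Syst.}, 35:6155--6163, 2015.

\bibitem{DGN} H.~Dong, F.~Gancedo, and H.~Q. Nguyen. Global well-posedness for the one-phase Muskat problem. \emph{Comm. Pure Appl. Math.}, 76:3912--3967, 2023.

\bibitem{EJ} C.~M. Elliott and V.~Janovsk\'y. A variational inequality approach to Hele-Shaw flow with a moving boundary. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 88:93--107, 1981.

\bibitem{ES} J.~Escher and G.~Simonett. Analyticity of the interface in a free boundary problem. \emph{Math. Ann.}, 305:439--459, 1996.

\bibitem{Fr} A.~Friedman. \emph{Variational principles and free-boundary problems}. Wiley, New York, 1982.

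\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic partial differential equations of second order}. Springer, Berlin, 2001.

\bibitem{GS94} B.~Gustafsson and M.~Sakai. Properties of some balayage operators, with applications to quadrature domains and moving boundary problems. \emph{Nonlinear Anal.}, 22:1221--1245, 1994.

\bibitem{GS03} B.~Gustafsson and M.~Sakai. Sharp estimates of the curvature of some free boundaries in two dimensions. \emph{Ann. Acad. Sci. Fenn. Math.}, 28:123--142, 2003.

\bibitem{Kim} I.~Kim. Long time regularity of solutions of the Hele-Shaw problem. \emph{Nonlinear Anal.}, 64:2817--2831, 2006.

\bibitem{KN} D.~Kinderlehrer and L.~Nirenberg. Regularity in free boundary problems. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 4:373--391, 1977.

\bibitem{KLV} J.~R. King, A.~A. Lacey, and J.~L. V\'azquez. Persistence of corners in free boundaries in Hele-Shaw flow. \emph{European J. Appl. Math.}, 6:455--490, 1995.

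\bibitem{Ng} H.~Q. Nguyen. Coercivity of the Dirichlet-to-Neumann operator and applications to the Muskat problem. arXiv:2206.02321.

\bibitem{Ri} S.~Richardson. Hele-Shaw flows with a free boundary produced by the injection of fluid into a narrow channel. \emph{J. Fluid Mech.}, 56:609--618, 1972.

\bibitem{Sch} D.~G. Schaeffer. A stability theorem for the obstacle problem. \emph{Adv. Math.}, 17:34--47, 1975.

\bibitem{STT} R.~Schwab, S.~Tu, and O.~Turanova. Well-posedness for viscosity solutions of the one-phase Muskat problem in all dimensions. Preprint, 2024.

\bibitem{Si} J.~Siciak. Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\mathbb C^n$. \emph{Ann. Polon. Math.}, 22:145--171, 1969.

\bibitem{Zh} Y.~P. Zhang. $C^1$-regularity of the free boundary for Hele-Shaw flow with source and drift. arXiv:2604.26906.

\end{thebibliography}
\end{document}
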